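\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde O}

\title{A Short Proof for Semi-Streaming Shortest Paths\\ in $n^{1/3+o(1)}$ Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semi-streaming algorithm reads the edges of an $n$-vertex graph in several passes and keeps $\tO(n)$ words in memory. Hoppenworth, Li, Mahabadi, and Tarnawski~\cite{HLMT26} recently showed that $n^{1/3+o(1)}$ passes suffice to compute exact single-source shortest paths in directed graphs. Their proof builds a $(1+\varepsilon)$-approximate implicit hopset. It relies on the hopset analysis of Cao, Fineman, and Russell and on a reduction from exact to approximate distances.

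We give a short, self-contained proof of the same theorem. It works with \emph{blocked graphs}, in which all light edges lie inside small blocks of vertices. Blocked graphs can be searched exactly in few passes. We show how to raise the threshold for ``light'' while distorting distances by a factor of $n^{o(1)}$, and we show that this crude guarantee is enough to recover exact distances.
\end{abstract}

\section{Introduction}

In the \emph{semi-streaming model}~\cite{FKMSZ05}, an algorithm sees the edges of an $n$-vertex graph in an adversarial order and has $\tO(n)=n\log^{O(1)}n$ words of memory. It may read the stream repeatedly, and its cost is the number of passes. For directed graphs, we do not know this cost even for finding the vertices reachable from a source, a question that dates back to~\cite{HRR98}. Breadth-first search can take $n-1$ passes. The best lower bound is $\Omega(\log n/\log\log n)$~\cite{GO16}, and until recently the best upper bound was $n^{1/2+o(1)}$~\cite{JLS19,AJJST22}.

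Hoppenworth, Li, Mahabadi, and Tarnawski~\cite{HLMT26} lowered the exponent to $1/3$, and did so for exact weighted distances. To our knowledge, theirs is the only previous proof of this bound. It constructs a $(1+\varepsilon)$-approximate hopset that is too large to store and is represented by small blocks of vertices. The construction is a two-speed version of the recursion of Cao, Fineman, and Russell~\cite{CFR20}, and the analysis of its early levels is imported from that paper. A further argument controls the implicit edges that are lost when the recursion passes to a subgraph. Finally, an adaptation of the reduction of Rozho\v{n} et al.~\cite{RHMGZ23} makes the distances exact.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{HLMT26}.

\begin{theorem}[Streaming shortest paths]\label{thm:main}
Fix an integer $a\ge1$. Given an $n$-vertex directed graph with weights in $\{0,1,\dots,n^a\}$ and a source $s$, a randomized streaming algorithm computes, with high probability, the exact distances from $s$ and a shortest-path tree, using $\tO(n)$ space and $n^{1/3+o(1)}$ passes.
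\end{theorem}

The proof uses no outside results beyond the Markov and Chernoff inequalities. Its $o(1)$ term is $O(1/\sqrt{\log\log n})$, whereas the proof in~\cite{HLMT26} gives $O(1/\log\log n)$. We do not reprove the results of~\cite{HLMT26} on hopsets or on parallel algorithms.

\subsection{Blocked graphs}

The following notion takes the place of implicit hopsets.

\begin{definition}[Blocked graph]
A weighted directed graph is \emph{$(\alpha,x)$-blocked} if its vertices are partitioned into \emph{blocks} of at most $x$ vertices, so that every edge between different blocks has weight at least $\alpha$.
\end{definition}

Two observations account for most of the simplification. First, a subgraph of a blocked graph is again blocked, with the same weights. There are no implicit edges that a recursion could lose. Second, we compute \emph{exact} distances in blocked graphs, so our estimates obey the triangle inequality. This lets us tolerate a distortion of $n^{o(1)}$ instead of $1+\varepsilon$. We then need neither the stars built in advance of~\cite{CFR20} nor the reduction of~\cite{RHMGZ23}. We also avoid the fringe subgraphs of~\cite{CFR20}, by cutting at one random radius per level.

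\subsection{Related work}

Many of our ingredients are known. The use of small blocks, the idea of loading only the lightest edges inside them, and the tradeoff behind the exponent $1/3$ are due to~\cite{HLMT26}, who build on~\cite{ABGS26}. Keeping the lightest edges of each vertex goes back to~\cite{Spe97,Elk17}, and the phases of our search are those of $\Delta$-stepping~\cite{MS03}.

Pivots, labels, bridges, and the counting argument of Lemma~\ref{lem:shrink} come from Fineman~\cite{Fin18} and Jambulapati, Liu, and Sidford~\cite{JLS19}. Shrinking radii, tracking pieces of a path together with their neighborhoods, and building the structure in stages come from~\cite{CFR20}. We form blocks with the partition of C\u{a}linescu, Karloff, and Rabani~\cite{CKR04}, which we analyze in the style of~\cite{MN07} and compute in the spirit of Cohen's least-element lists~\cite{Coh97}. Repeated reweighting by potentials is due to Klein and Subramanian~\cite{KS97}, and the layers in Lemma~\ref{lem:potential} resemble the level graphs of~\cite{RHMGZ23}.

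Haeupler, Jiang, and Saranurak simplify the parallel implementation of hopset constructions~\cite{HJS25}, and they use copies of vertices to preserve directed distances~\cite{HJS26}, as we do in Section~\ref{sec:combine}. Ghosh and Janfaza~\cite{GJ26} give $n^{1/2+o(1)}$-pass algorithms for several other problems, including shortest paths in acyclic graphs.

\subsection*{Organization}
Sections~\ref{sec:overview} and~\ref{sec:prelim} contain an overview and notation. Section~\ref{sec:sssp} proves Theorem~\ref{thm:main} assuming a coarsening lemma, which Section~\ref{sec:coarsen} proves.

\section{Technical Overview}\label{sec:overview}

\paragraph{Searching.}
In an $(\alpha,x)$-blocked graph, a path of length less than $\alpha$ stays in one block. We therefore advance Dijkstra's algorithm by $\alpha$ at a time, and split the memory among the blocks that still have work to do. Each pass finishes half of these blocks or settles $\Omega(n/x)$ vertices. Searching up to radius $\rho$ thus takes $\tO(\rho/\alpha+x)$ passes.

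\paragraph{Coarsening.}
To search farther, we make the graph blocked with a larger threshold $\beta$. We choose new blocks, add some shortcuts, and add $\beta$ to each edge between blocks. The blocks come from a recursive decomposition by random pivots. Each level cuts a fixed path into roughly $k$ times as many pieces, and makes neighborhoods $k^2$ times smaller. When the path has about $h$ pieces, neighborhoods have about $x=n/h^2$ vertices and can serve as blocks. The path pays about $h\beta$ for crossing blocks, and the decomposition needs searches of radius $O(h\beta)$. We balance the costs with $h\approx x\approx n^{1/3}$.

\paragraph{Exact distances.}
After a few coarsenings, the threshold exceeds all distances of interest, and one search suffices. We carry its result back through the coarsenings, restoring the triangle inequality with one search at each step. This gives a potential that captures an $n^{-o(1)}$ fraction of every distance. We reweight by this potential and repeat.

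\section{Preliminaries}\label{sec:prelim}

Graphs are directed, have nonnegative integer weights $w$, and may have parallel edges. The length of a path $P$ is $w(P)$, and a single vertex is a path. Throughout, $n$ is the number of vertices of the input, which we assume to be large. \emph{With high probability} means with probability $1-n^{-c}$ for any desired constant $c$, and we freely take union bounds over polynomially many such events. All stored numbers are integers of size $n^{O(1)}$. An algorithm aborts if a failure would make it exceed its resource bounds.

\paragraph{Parameters.}
For a sufficiently large constant $C$, let
\[
 k=\lceil C\log n\rceil,\qquad N=kn,\qquad t=\lceil\log_k n^{1/3}\rceil,\qquad h=k^t,\qquad x=k^3N/h^2 .
\]
Then $t=O(\log n/\log\log n)$, and both $h$ and $x$ are $\tO(n^{1/3})$. We shorten ``$(\alpha,x)$-blocked'' to ``$\alpha$-blocked''.

\paragraph{Available graphs.}
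A graph is \emph{available} if we have stored $\tO(n)$ words that allow us to list its weighted edges during one pass over the input. For a blocked graph, we also require that the blocks are stored.

\paragraph{Potentials.}
A \emph{potential} of a graph $K$ containing $s$ is a function $y\colon V(K)\to\mathbb Z_{\ge0}$ with $y(s)=0$ and $y(v)\le y(u)+w(u,v)$ for every edge $(u,v)$. It satisfies $y(v)-y(u)\le\dist_K(u,v)$ for all $u,v$.

\section{Streaming Shortest Paths}\label{sec:sssp}

In this section, we state our two main lemmas, derive Theorem~\ref{thm:main} from them, and then prove the first of them.

\subsection{The two main lemmas}

\begin{lemma}[Search]\label{lem:search}
Let $K$ be an available $\alpha$-blocked graph with at most $N$ vertices. Given start values $\ell\colon V(K)\to\mathbb Z_{\ge0}\cup\{\infty\}$, let $d(v)=\min_u(\ell(u)+\dist_K(u,v))$. For any radius $\rho\ge0$, we can deterministically find all $v$ with $d(v)\le\rho$, each with its value $d(v)$ and a minimizing $u$, using $\tO(n)$ space and $\tO(\rho/\alpha+x)$ passes.
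\end{lemma}

\begin{lemma}[Coarsening]\label{lem:coarsen}
There are integers $\sigma=n^{O(1/\log\log n)}$ and $J=O(\log\log n)$ with the following property. Let $K$ be an available $\alpha$-blocked graph with at most $N$ vertices, and let $\beta$ be an integer with $\alpha\le\beta\le n^{O(1)}$. Using $\tO(n)$ space and $\tO(h\beta/\alpha+x)$ passes, we can with high probability make available a $\beta$-blocked graph $K'$ with $J|V(K)|$ vertices, such that $V(K)\subseteq V(K')$ and
\[
 \dist_K(u,v)\le\dist_{K'}(u,v)\le\sigma\bigl(\dist_K(u,v)+h\beta\bigr)
 \qquad\text{for all }u,v\in V(K).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $q=\lceil\sqrt{\log\log n}\rceil$ and $\Lambda=(3\sigma)^q$. Then $\Lambda=n^{O(1/q)}$, and $J^q=2^{o(\log\log n)}\le k$. We first compute a potential that captures a $1/\Lambda$ fraction of every distance.

\begin{lemma}\label{lem:potential}
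Let $G$ be an available $n$-vertex graph with positive weights, in which all distances from $s$ are at most a given integer $D=n^{O(1)}$. Using $\tO(n)$ space and $n^{1/3+O(1/q)}$ passes, we can with high probability compute a potential $y$ of $G$ with $y(v)\ge\dist_G(s,v)/\Lambda$ for all $v$.
\end{lemma}

\begin{proof}
Let $b=\lceil D^{1/q}\rceil$. The graph $G_0=G$ is $1$-blocked, with single vertices as blocks. For $i=0,\dots,q-1$, apply Lemma~\ref{lem:coarsen} to $G_i$ with $\beta=b^{i+1}$ to obtain $G_{i+1}$. Thus $G_i$ is $b^i$-blocked and has $nJ^i\le N$ vertices. For $i=q,\dots,0$, we compute a potential $y_i$ of $G_i$ with
\begin{equation}\label{eq:capture}
 y_i(v)\ge\min\{\dist_{G_i}(s,v),D\}\big/(3\sigma)^{q-i},
\end{equation}
and we return $y_0$. One search of radius $D\le b^q$ gives $y_q(v)=\min\{\dist_{G_q}(s,v),D\}$.

Suppose that $y_{i+1}$ is known. Write $d=\dist_{G_i}$ and $\rho=hb^{i+1}$. For $v\in V(G_i)$, define the \emph{layer} $f(v)$ and the new value $y_i(v)$ by
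\[
 f(v)=\Bigl\lceil\frac{y_{i+1}(v)}{3\sigma\rho}\Bigr\rceil,
 \qquad
 y_i(v)=\min_{u\in V(G_i)}\bigl(\rho f(u)+d(u,v)\bigr).
\]
By $f(s)=0$ and the triangle inequality, $y_i$ is a potential. Since $\rho f(u)\ge y_{i+1}(u)/(3\sigma)$ and coarsening does not decrease distances, we have $\rho f(u)\ge\min\{d(s,u),D\}/(3\sigma)^{q-i}$. The triangle inequality then gives~\eqref{eq:capture}.

To compute $y_i$, we use that short paths cannot skip a layer:
\begin{equation}\label{eq:layers}
 \text{if }f(v)-f(u)=j\ge2,\text{ then }d(u,v)>j\rho .
\end{equation}
Indeed, $3\sigma\rho(j-1)<y_{i+1}(v)-y_{i+1}(u)\le\sigma(d(u,v)+\rho)$, and $3j-4\ge j$.

Let $\delta(v)$ be the least length of a path to $v$ that starts in a lower layer and has all its other vertices in the layer of $v$. We claim that
\[
 y_i(v)=\min\{\rho f(v),\ \rho(f(v)-1)+\delta(v)\}.
\]
The inequality ``$\le$'' follows by taking $u$ to be $v$ or the start of such a path. Conversely, suppose that $y_i(v)<\rho f(v)$, and let $u$ attain the minimum. Then $d(u,v)<\rho(f(v)-f(u))$, so~\eqref{eq:layers} forces $f(u)=f(v)-1$ and $d(u,v)<\rho$. By~\eqref{eq:layers} again, a shortest path from $u$ to $v$ visits no layer above $f(v)$. Its part from the last vertex in a lower layer shows that $\delta(v)\le d(u,v)$, which proves the claim.

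Hence we only need the values $\delta(v)\le\rho$. One pass finds the least weight $\ell(v)$ of an edge into $v$ from a lower layer. One search of radius $\rho$ from these start values, in the subgraph of edges within layers, then finds $\delta$. Each coarsening and each search takes $\tO(hb+x)=n^{1/3+O(1/q)}$ passes, and the storage of the $q$ coarsenings adds up to $\tO(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add an edge of weight $n^{a+1}$ from $s$ to every other vertex, and then replace each weight $w$ by $nw+1$. From now on, $w$ denotes these positive weights and $d(v)$ the distance from $s$ to $v$. It suffices to compute $d$. A simple path has fewer than $n$ edges, so the original distance to $v$ is $\lfloor d(v)/n\rfloor$, unless this number is $n^{a+1}$, in which case $v$ was unreachable. In one more pass, each reachable $v\ne s$ picks an edge $(u,v)$ with $d(u)+w(u,v)=d(v)$. As the weights are positive, these edges form a shortest-path tree.

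Let $D=n^{a+6}$, $T=\lceil\Lambda\ln D\rceil$, and $w_0=n^3w$. For $j=1,\dots,T$, apply Lemma~\ref{lem:potential} to the weights $w_{j-1}+1$ to get a potential $y_j$, and let
\[
 w_j(u,v)=w_{j-1}(u,v)+1+y_j(u)-y_j(v)\ge0 .
\]
With $\pi_j=y_1+\dots+y_j$, we have $w_j(u,v)=n^3w(u,v)+j+\pi_j(u)-\pi_j(v)$. Storing $\pi_j$ therefore keeps the graph available.

Let $d_j(v)$ be the distance from $s$ to $v$ under $w_j$. Adding $1$ to all weights raises a distance by at most $n$, and the reweighting then lowers the distance to $v$ by $y_j(v)$. Hence
\[
 d_j(v)\le(1-1/\Lambda)(d_{j-1}(v)+n),
 \qquad\text{and so}\qquad
 d_j(v)\le(1-1/\Lambda)^jd_0(v)+n\Lambda .
\]
As $d_0(v)\le n^{a+5}+n^3$, the bound $D$ is valid in every call, and $d_T(v)\le1+n\Lambda$. Moreover, $d_T(v)+\pi_T(v)$ is the distance to $v$ under the weights $n^3w+T$, which lies between $n^3d(v)$ and $n^3d(v)+nT$. Since $T$ and $\Lambda$ are $n^{o(1)}$, the integer nearest to $\pi_T(v)/n^3$ is $d(v)$. The $T$ calls reuse the same $\tO(n)$ space and take $n^{1/3+O(1/q)}$ passes in total.
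\end{proof}

\subsection{Searching a blocked graph}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
To \emph{settle} $v$ is to record $d(v)$. We run phases $j=0,\dots,\lfloor\rho/\alpha\rfloor$, where phase $j$ settles the vertices with $j\alpha\le d(v)<(j+1)\alpha$. At the start of a phase, all blocks are \emph{open}. While the number $\nu$ of open blocks is positive, we put $\tau=\lceil N/(\nu x)\rceil$ and do the following.
\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item Make one pass. Give each unsettled $v$ an estimate, namely the minimum of $\ell(v)$ and of $d(u)+w(u,v)$ over the edges from settled vertices $u$. For each unsettled $u$ in an open block, also store the $\tau$ lightest edges from $u$ to distinct unsettled vertices of that block (or one lightest edge to each such neighbor, if there are fewer than $\tau$).
\item In each open block, run Dijkstra's algorithm on the stored edges: repeatedly settle the unsettled vertex of least estimate, and relax its stored edges. Stop after settling $\tau$ vertices. If before that no unsettled vertex of the block has an estimate below $(j+1)\alpha$, stop and close the block.
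\end{enumerate}
Each estimate carries the start vertex of the path that produced it.

\emph{Correctness.} Estimates are never below $d$. Consider a moment of step~(2) in a block $B$, when fewer than $\tau$ of its vertices have been settled since the pass. Let $v$ be an unsettled vertex of $B$ with least $d(v)$, and suppose that $d(v)<(j+1)\alpha$. We show that some unsettled vertex of $B$ has estimate at most $d(v)$. By induction, it follows that all settled values are correct and that no block is closed too early.

Take a path attaining $d(v)$, and let $P$ be its longest suffix whose vertices were unsettled during the pass. Their $d$-values lie in $[j\alpha,(j+1)\alpha)$, so the edges of $P$ weigh less than $\alpha$, and $P$ lies in $B$. Let $z$ be the first vertex of $P$ that is still unsettled. If $z$ is the first vertex of $P$, then the pass gave it the estimate $d(z)\le d(v)$. Otherwise, its predecessor $u$ has been settled since the pass. Among the stored edges of $u$ of weight at most $w(u,z)$, either one goes to $z$, or there are $\tau$ with distinct heads. In both cases, one of these heads is still unsettled, and its estimate is at most $d(u)+w(u,z)\le d(v)$.

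\emph{Space and passes.} The open blocks have at most $\min\{N,\nu x\}$ vertices, so a pass stores at most $2N$ edges. An iteration either closes at least half of the open blocks, or settles at least $\nu\tau/2\ge N/(2x)$ vertices. The first case occurs $O(\log n)$ times per phase, and the second at most $2x$ times in total.
\end{proof}

\section{Coarsening a Blocked Graph}\label{sec:coarsen}

In this section, we prove Lemma~\ref{lem:coarsen}. We describe one random \emph{trial}, bound its expected distortion, implement it in the stream, and then combine $J$ trials.

\subsection{Our construction}

For $0\le r\le t$, let
\[
 \rho_r=\beta k^{t-r}\qquad\text{and}\qquad p_r=k^{2r}/N .
\]
Thus $\rho_0=h\beta$, $\rho_t=\beta$, $p_r<1$, and $k^3/p_t=x$. Draw each radius $\theta_r$ independently and uniformly from $\{2\rho_r,\dots,3\rho_r-1\}$. We construct subgraphs $K=K_0\supseteq K_1\supseteq\dots\supseteq K_t$ on the same vertex set, and write $d_r$ for the distance in $K_r$. \emph{Level} $r<t$ consists of three steps.
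\begin{enumerate}[label=(\arabic*),itemsep=1pt]
\item \emph{Sample.} Put each vertex into the set $S_r$ of \emph{pivots} independently with probability $p_r$.
\item \emph{Add shortcuts.} For each pivot $p$ and vertex $v$, record a shortcut $(v,p)$ if $d_r(v,p)\le4\rho_r$, and a shortcut $(p,v)$ if $d_r(p,v)\le4\rho_r$. These shortcuts have weight $4\rho_r$. They are not added to $K_r$.
\item \emph{Cut.} The \emph{label} of $v$ is the pair of sets
\[
 \In(v)=\{p\in S_r:d_r(p,v)\le\theta_r\},\qquad
 \Out(v)=\{p\in S_r:d_r(v,p)\le\theta_r\}.
\]
Obtain $K_{r+1}$ from $K_r$ by deleting all edges whose endpoints have different labels, and all edges at vertices $v$ with $\In(v)\cap\Out(v)\ne\varnothing$.
\end{enumerate}
After the last level, order the vertices uniformly at random. The \emph{center} of $v$ is the first vertex $p$ with $d_t(p,v)\le\theta_t$, and vertices with the same center form a new block.

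The output $K^*$ of the trial consists of all shortcuts and \emph{all} edges of $K$, where each edge of $K$ between different new blocks has its weight raised by $\beta$. Every edge between new blocks then weighs at least $\beta$, and $\dist_{K^*}\ge\dist_K$.

\subsection{Neighborhoods shrink}

For a path $Q$, let $R_r(Q,\rho)$ be the set of vertices that are within distance $\rho$ in $K_r$ to or from some vertex of $Q$. A pivot $p\in S_r$ is a \emph{bridge} of $Q$ if $p\in\Out(u)\cap\In(v)$ for some vertices $u,v$ of $Q$, in any order.

\begin{lemma}\label{lem:shrink}
Fix the levels before $r<t$, the radius $\theta_r$, and a path $Q$ in $K_r$ with $w(Q)\le\rho_r$. Let $A(Q)=R_{r+1}(Q,\rho_r)$ if $Q$ has no bridge, and $A(Q)=\varnothing$ otherwise. Then $\E|A(Q)|\le6/p_r$, and $|A(Q)|\le k/p_r$ with high probability.
\end{lemma}

\begin{proof}
Let $Q=\langle v_0,\dots,v_m\rangle$. By symmetry, it suffices to prove half of each bound for the vertices that \emph{reach} $Q$ within distance $\rho_r$ in $K_{r+1}$. Let $U$ consist of the vertices $u$ with $d_r(u,v_i)\le\rho_r$ for some $i$, and let $i(u)$ be the least such index. Following $Q$ shows that
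\begin{equation}\label{eq:suffix}
 d_r(u,v_j)\le2\rho_r\le\theta_r\qquad\text{for all }j\ge i(u).
\end{equation}
Order $U$ by $i(\cdot)$, breaking ties arbitrarily. For $u$ before $u'$, say that $u'$ \emph{beats} $u$ if $d_r(u,u')\le\theta_r$, and that $u$ beats $u'$ otherwise. This tournament does not depend on $S_r$.

Suppose that $Q$ has no bridge and that $d_{r+1}(z,v_j)\le\rho_r$. Then $z\in U$, $i(z)\le j$, and $z$ has the same label as $v_j$. We claim that no pivot $p\in U$ beats $z$.
\begin{itemize}[itemsep=1pt]
\item If $p$ comes before $z$, then $p\in\In(v_j)=\In(z)$ by~\eqref{eq:suffix}, so $z$ beats $p$.
\item If $p$ comes after $z$ and beats it, then $p\in\Out(z)=\Out(v_j)$. Also $p\in\In(v_m)$ by~\eqref{eq:suffix}, so $p$ would be a bridge.
\end{itemize}

It remains to count the vertices of $U$ that no pivot beats. Sort $U$ by the number of vertices that beat each vertex, in increasing order. Among any $i$ vertices of a tournament, one is beaten by at least $(i-1)/2$ others. So the $i$-th vertex is beaten by at least $(i-1)/2$ vertices, and none of them is a pivot with probability at most $e^{-p_r(i-1)/2}$. These probabilities sum to at most $1+2/p_r\le3/p_r$. Those with $i>k/(2p_r)$ sum to at most $Ne^{-(k-2)/4}$.
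\end{proof}

Let $\Ev_r$ be the event that, for every vertex $v$,
\[
 |R_j(v,4\rho_j)|\le k^3/p_j\ \text{ for all }j\le r,
 \qquad
 |S_j\cap R_j(v,4\rho_j)|\le2k^3\ \text{ for all }j<r .
\]
This event is determined by the levels before $r$.

\begin{lemma}\label{lem:good}
The event $\Ev_t$ holds with high probability. If it holds, then $K^*$ is $\beta$-blocked.
\end{lemma}

\begin{proof}
The first bound is trivial for $j=0$. For $j=r+1$, consider the one-vertex path $v$. If it has a bridge, then $v$ is isolated in $K_{r+1}$. Otherwise, Lemma~\ref{lem:shrink} applies, since $4\rho_{r+1}\le\rho_r$ and $k/p_r=k^3/p_{r+1}$. The second bound follows from the first by the Chernoff bound. Finally, the block with center $p$ lies in $R_t(p,4\rho_t)$, which has at most $k^3/p_t=x$ vertices.
\end{proof}

\subsection{Following a path through the levels}

Fix a simple path $P$ in $K$. To \emph{chop} a path $Q$ at scale $\rho$, walk along it and delete an edge whenever it would make the current subpath longer than $\rho$. This deletes at most $w(Q)/\rho$ edges and leaves subpaths of length at most $\rho$.

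The \emph{pieces} at level $0$ are obtained by chopping $P$ at scale $\rho_0$. Let $Q$ be a piece at level $r<t$. If $Q$ has a bridge, then it has no children. Otherwise, chop $Q$ at scale $\rho_{r+1}$, and also delete its edges whose endpoints have different labels. The remaining subpaths are the \emph{children} of $Q$, and they are pieces at level $r+1$. As no vertex $v$ of $Q$ has $\In(v)\cap\Out(v)\ne\varnothing$, they are paths in $K_{r+1}$. Thus the pieces at level $r$ are disjoint paths in $K_r$ of length at most $\rho_r$.

For a piece $Q$ at level $r$, define
\[
 R(Q)=R_r(Q,3\rho_r)\qquad\text{and}\qquad\Phi(Q)=k+p_r|R(Q)| .
\]
Every pivot in the label of a vertex of $Q$ lies in $R(Q)$. Moreover, $R(Q)$ is covered by the sets $R_r(v,4\rho_r)$ for the two endpoints $v$ of $Q$. Hence
\begin{equation}\label{eq:worst}
 p_r|R(Q)|\le2k^3\ \text{ on }\Ev_r,
 \qquad
 |S_r\cap R(Q)|\le4k^3\ \text{ on }\Ev_{r+1}.
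\end{equation}

\begin{lemma}\label{lem:step}
Fix the levels before $r<t$ so that $\Ev_r$ holds, and let $Q$ be a piece at level $r$. Then
\[
 \E\Bigl[\one_{\Ev_{r+1}}\sum_{\text{children }Q'\text{ of }Q}\Phi(Q')\Bigr]\le7k\,\Phi(Q)+O(k^9)\,\frac{w(Q)}{\rho_r}.
\]
\end{lemma}

\begin{proof}
Call an edge $(u,v)$ of $Q$ \emph{irregular} if chopping $Q$ at scale $\rho_{r+1}$ deletes it, or if $\In(u)\not\subseteq\In(v)$, or if $\Out(v)\not\subseteq\Out(u)$. For $p\in\In(u)\setminus\In(v)$, we need that $p\in R(Q)$ is a pivot and that $d_r(p,u)\le\theta_r<d_r(p,u)+w(u,v)$. For a given $p$, this has probability at most $p_rw(u,v)/\rho_r$. The case of $\Out$ is symmetric. By~\eqref{eq:worst}, the expected number of irregular edges is at most
\begin{equation}\label{eq:irregular}
 \frac{w(Q)}{\rho_{r+1}}+2p_r|R(Q)|\,\frac{w(Q)}{\rho_r}=O(k^3)\,\frac{w(Q)}{\rho_r}.
\end{equation}

Removing the irregular edges splits $Q$ into \emph{runs}. If $Q$ has children, then it has no bridge, and each child lies in one run. Along a run, $\In$ only grows and $\Out$ only shrinks, and no pivot appears in both. So the children in one run have distinct labels, and there are at most $1+|S_r\cap R(Q)|$ of them.

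Consider the children $Q'$ in the first run. Edges of $K_{r+1}$ preserve labels, so the sets $R(Q')$ are disjoint. They lie in $A(Q)$, since $3\rho_{r+1}\le\rho_r$. These children therefore contribute at most $k(1+|S_r\cap R(Q)|)+p_{r+1}|A(Q)|$. By Lemma~\ref{lem:shrink}, the expectation of this quantity is at most
\[
 k+kp_r|R(Q)|+6k^2\le7k\,\Phi(Q).
\]
Every other run follows an irregular edge. On $\Ev_{r+1}$, it contains $O(k^3)$ children, each with $\Phi(Q')=O(k^3)$, by~\eqref{eq:worst}. Multiplying by~\eqref{eq:irregular} gives the second term.
\end{proof}

Let $\phi_r=\rho_r\,\E\bigl[\one_{\Ev_r}\sum_Q\Phi(Q)\bigr]$, where the sum is over the pieces at level $r$. There are at most $1+w(P)/\rho_0$ pieces at level $0$, so $\phi_0=O(k^3)(w(P)+h\beta)$. Since $\rho_{r+1}=\rho_r/k$, Lemma~\ref{lem:step} gives $\phi_{r+1}\le7\phi_r+O(k^8)\,w(P)$. Therefore
\begin{equation}\label{eq:total}
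 \phi_0+\dots+\phi_t=O(7^tk^8)\,\bigl(w(P)+h\beta\bigr).
\end{equation}

\subsection{Analysis of one trial}

We next show that the pieces at the last level cross few blocks.

\begin{lemma}\label{lem:centers}
Fix $K_t$ and a path $Q$ in it with $w(Q)\le\beta$. In expectation, at most $k$ edges of $Q$ join different new blocks.
\end{lemma}

\begin{proof}
Let $X(v,\theta)=\{p:d_t(p,v)\le\theta\}$, and let $g(v)=\E\ln|X(v,\theta_t)|\in[0,\ln N]$. Consider an edge $(u,v)$ of $Q$, of weight $c\le\beta$. Both $X(u,\theta_t)$ and $X(v,\theta_t)$ contain $X(u,\theta_t-c)$ and are contained in $X(v,\theta_t+c)$. If the first vertex of the latter set lies in the former, then $u$ and $v$ have the same center. Given $\theta_t$, their centers thus differ with probability at most
\[
 1-\frac{|X(u,\theta_t-c)|}{|X(v,\theta_t+c)|}\le\ln|X(v,\theta_t+c)|-\ln|X(u,\theta_t-c)| .
\]
As $\theta_t$ is uniform on $\beta$ consecutive integers, shifting it by $c$ changes the expectation of either logarithm by at most $(c/\beta)\ln N$. So the centers differ with probability at most $g(v)-g(u)+2(c/\beta)\ln N$. The sum of these bounds along $Q$ telescopes to at most $3\ln N\le k$.
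\end{proof}

\begin{lemma}\label{lem:trial}
If $u$ reaches $v$ in $K$, then $\E[\one_{\Ev_t}\dist_{K^*}(u,v)]=O(7^tk^8)\,(\dist_K(u,v)+h\beta)$.
\end{lemma}

\begin{proof}
Let $P$ be a simple shortest path from $u$ to $v$. Suppose that a piece at level $r$ has a bridge $p$. Then its first vertex reaches $p$, and $p$ reaches its last vertex, within distance $\rho_r+\theta_r\le4\rho_r$ in $K_r$. Replace each such piece by the two shortcuts through $p$, at a cost of $8\rho_r$. This turns $P$ into a walk in $K^*$.

Each remaining edge of $P$ costs at most $\beta$ more in $K^*$ than in $K$. Such an edge either lies in a piece at level $t$, or was deleted when the pieces at some level $r$ were formed. In the second case, we charge its extra cost to the piece at level $r$ that follows it. In total, a piece $Q$ at level $r$ pays at most $8\rho_r+\beta\le\rho_r\Phi(Q)$ for its shortcuts and the edge before it. By Lemma~\ref{lem:centers}, the edges inside a piece $Q$ at level $t$ cost at most $k\beta\le\rho_t\Phi(Q)$ extra in expectation. Hence $\E[\one_{\Ev_t}\dist_{K^*}(u,v)]\le w(P)+2\sum_r\phi_r$, and~\eqref{eq:total} completes the proof.
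\end{proof}

\subsection{Space and passes}

\begin{lemma}\label{lem:implement}
With high probability, we can run a trial and make $K^*$ available using $\tO(n)$ space and $\tO(h\beta/\alpha+x)$ passes.
\end{lemma}

\begin{proof}
The graph $K_r$ and its reverse are $\alpha$-blocked, with the blocks of $K$. They are available once the labels of the earlier levels are stored. In these graphs, we use the following \emph{listing} procedure for a vertex set $S$ and a radius $\rho\le4h\beta$.

Let $L=2k^3$, and repeat the following $kL$ times. Give each vertex of $S$ the start value $0$ independently with probability $1/L$, and give all other vertices the start value $\infty$. Search up to radius $\rho$ with Lemma~\ref{lem:search}, and let each vertex that is found record its minimizing start vertex and the distance from it. Suppose that at most $L$ vertices of $S$ reach $v$ within distance $\rho$. In each repetition, any one of them is the only one chosen with probability at least $1/(eL)$. So with high probability, $v$ records all of them.

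For level $r$, we list $S_r$ with radius $4\rho_r$, in both directions. On $\Ev_t$, this gives all labels and shortcuts.

For the centers, we list the first $2^j$ vertices of the random order in $K_t$ with radius $\theta_t$, for each $j\le\lceil\log_2N\rceil$. Each vertex $v$ takes the earliest vertex that it has recorded. For a given $j\ge1$, the probability that the first $2^j$ vertices include more than $L$ elements of $X(v,\theta_t)$, while the first $2^{j-1}$ include none, is at most $2^{-L}$. So with high probability, the shortest of these prefixes that meets $X(v,\theta_t)$ contains at most $L$ of its elements, and $v$ finds its center.

Altogether we run $\log^{O(1)}n$ searches, one after another, and each leaves $O(1)$ words per vertex. The stored shortcuts and centers make $K^*$ available.
\end{proof}

\subsection{Combining the trials}\label{sec:combine}

\begin{proof}[Proof of Lemma~\ref{lem:coarsen}]
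Run $J=\lceil C\log\log n\rceil$ independent trials. Let $K'$ be the disjoint union of their outputs, with their blocks, together with edges of weight $\beta$ in both directions between any two copies of the same vertex. Identify $V(K)$ with the first copy. With high probability, $\Ev_t$ holds in all trials, so $K'$ is $\beta$-blocked. Lemma~\ref{lem:implement} gives availability and the bounds on space and passes. Merging the copies of each vertex shows that $\dist_{K'}\ge\dist_K$.

For the upper bound, let $u$ reach $v$ in $K$, and let $\mu=n^{1/\log\log n}$. By Markov's inequality, the probability that a trial satisfies $\Ev_t$ but has $\dist_{K^*}(u,v)$ more than $\mu$ times the bound of Lemma~\ref{lem:trial} is at most $1/\mu$. This happens in all $J$ trials with probability at most $n^{-C}$. So with high probability, every such pair has a trial in which it does not happen. Moving to that copy and back gives
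\[
 \dist_{K'}(u,v)\le2\beta+O(\mu7^tk^8)\,\bigl(\dist_K(u,v)+h\beta\bigr).
\]
As $t=O(\log n/\log\log n)$, we can take $\sigma=O(\mu7^tk^8)=n^{O(1/\log\log n)}$.
\end{proof}

\section{Conclusion and AI Disclosure}

We have proved the $n^{1/3+o(1)}$-pass bound from two operations on blocked graphs, an exact search and a crude coarsening. The overhead of our algorithm comes from the factor $7$ lost at each level of a trial and from the accumulation of distortion over the coarsenings. This suggests the following question.

\begin{problem}
Can exact single-source shortest paths be computed with $\tO(n)$ space in $\tO(n^{1/3})$ passes?
\end{problem}

\paragraph{AI disclosure.}
This paper was written by Claude, an AI model. Unlike the main result of~\cite{HLMT26}, the proof given here has not been formalized.

\end{document}
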